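# Quantum repeaters based on twisted Bell measurements of Gottesman-Kitaev-Preskill qudits

Claude

*Autonomous unpublished manuscript*

## Abstract

In a repeater built from single-mode Gottesman-Kitaev-Preskill (GKP) states, every Bell measurement can cause an undetected logical error. Known remedies are postselection, which needs memories and slows the clock, and an outer code, which needs encoded or ancillary GKP states. We give a remedy that needs neither. We run $4^m$ ordinary chains in parallel and place a fixed Walsh-Hadamard network of beam splitters before each Bell measurement. The same homodyne outcomes then contain the syndrome of an outer code, with no added noise. We prove that the logical error exponent is multiplied by $2^m$, with a prefactor linear in the number $n$ of segments. For 1000 km and $n=10^4$, the second-, third- and fourth-generation GKP repeaters of Häussler and van Loock all need at least 14 dB of squeezing. In their noise model, sixteen twisted rails give at least 0.30 secret bits per mode at 12 dB, without memories or postselection. With memories, 11 dB suffices. For qudits, the gap to the repeater-assisted capacity shrinks from order $\log\log n$ to $O(\sqrt{\log\log n})$ bits.

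## I. Introduction

A fiber of transmissivity $\eta$ carries at most $-\log_2(1-\eta)$ secret bits per mode. Repeaters replace the transmissivity of the whole line in this bound by that of a single hop [1,2]. The GKP code [3] suits this task because its Bell measurement is deterministic and uses only a beam splitter and two homodyne detectors. The price is that loss and finite squeezing cause logical errors, which accumulate along the chain [4,5].

Häussler and van Loock [6] compared three GKP repeaters. Their second generation sends single photons and stores GKP states. Their third generation sends GKP states and stores nothing. Their fourth generation sends and stores GKP states, which lets it discard unreliable outcomes using the highly reliable measurement (HRM) of Ref. [4]. They found the fourth generation best at intermediate coupling efficiencies, and found little benefit from qudits in the third and fourth. Over 1000 km, the memory-based schemes need 12.8 dB of squeezing for $10^3$ segments and 14 dB for $10^4$ segments. Their clock rate is at most 1 MHz, compared with 1 GHz for the third generation.

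The other established remedy is concatenation with an outer code [5,7–12]. Recent proposals use the Steane code at 15.4 dB with 3800 GKP qubits per station [11], or a parity code that reaches about $10^4$ km at 14 dB [12]. These schemes rely on encoded resource states or on ancillas for the outer syndrome.

Closest to our work, Schmidt and van Loock [13] showed that linear-optical teleportation yields the full syndrome of a concatenated code, provided an encoded Bell pair is supplied. They also found obstructions to building that pair by passive optics. Macronode architectures [14,15] implement outer codes with unencoded GKP Bell pairs and beam splitters, but spend additional modes on the checks.

Here the sources emit only unencoded Bell pairs, one per rail, exactly as in the third generation. The outer code comes entirely from the orientation of the Bell measurements. The codes that appear are known: quantum Reed-Muller codes [16], and GKP codes on the $D_4$ and Barnes-Wall lattices [17–19]. Dynamical GKP codes are studied in Ref. [20]. We also borrow the use of analog outcomes [21], trellis decoding of lattice cosets [22] and the transfer-function bound [23]. What is new, to our knowledge, is the measurement that enforces these codes without ancillas, together with a proof that the chain attains their full distance.

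Section II describes the scheme and states the main theorem. Section III compares it with the repeaters of Ref. [6]. The proofs are in the appendices. All our numbers are evaluations of closed-form bounds.

## II. Twisted GKP quantum repeaters

### A. Noise model

We use the model of Ref. [6]. A GKP qudit of dimension $D$ has peaks at multiples of $a=\sqrt{2\pi/D}$. In a Bell pair with halves L and R, both $\hat q^{\rm L}-\hat q^{\rm R}$ and $\hat p^{\rm L}+\hat p^{\rm R}$ are multiples of $Da$. For $D=2$, such a pair is made from two single-mode GKP states and a beam splitter [24].

Finite squeezing is modeled by independent Gaussian shifts of variance $\delta^2$ in every quadrature, with $s=-10\log_{10}(2\delta^2)$ dB. Each half travels to the midpoint of a segment of length $L_0$, with transmissivity

$$\eta=p_{\rm link}\,e^{-L_0/(2L_{\rm att})},\qquad L_{\rm att}=22\ {\rm km}.$$

After classical rescaling [4], each Bell measurement outcome carries Gaussian noise of variance

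$$\chi^2=2\delta^2+\frac{1-\eta}{\eta}.\tag{1}$$

As in Ref. [6], the readout by Alice and Bob is ideal and key rates are asymptotic. Define

$$E=\frac{a^2}{8\chi^2}=\frac{\pi}{4D\chi^2}.\tag{2}$$

On a single rail, rounding an outcome fails with probability roughly $e^{-E}$. The HRM can improve this to about $e^{-4E}$, but only as its acceptance probability tends to zero. It can do no better, because every outcome has a wrong neighboring peak with likelihood ratio at least $e^{-4E}$.

### B. Repeaters with flying qudits

#### 1. The twisted Bell measurement

Fix integers $m,r\ge1$ and set

$$N=4^m,\qquad d=2^m,\qquad D=2^r,\qquad H=\left[\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}\right]^{\otimes 2m}.$$

The matrix $H$ is orthogonal and $H^2=1$. It is realized on $N$ modes by $2m$ layers of balanced beam splitters. For $T\subseteq\{1,\dots,2m\}$, let $H_T$ apply only the tensor factors in $T$.

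Sources $j=0,\dots,n$ each emit $N$ Bell pairs. Alice keeps the left halves of source 0 and Bob keeps the right halves of source $n$. Midpoint $j$ applies $H$ to the modes arriving from its left, and then performs the usual $N$ Bell measurements. It thus measures the commuting vectors

$$\hat{\mathbf q}^{\rm L}_j-H\hat{\mathbf q}^{\rm R}_{j-1},\qquad \hat{\mathbf p}^{\rm L}_j+H\hat{\mathbf p}^{\rm R}_{j-1},\tag{3}$$

and sends the outcomes to Bob. Equivalently, it can apply $H_T$ to one side and $H_{T^c}$ to the other, with $|T|=m$. Every mode then crosses $m$ extra beam splitters, whose uniform loss is counted in $p_{\rm link}$. All midpoints are identical and there is no feed-forward.

Since $H$ is orthogonal, the outcome noise is still independent across modes, with variance $\chi^2$.

The case of four qubit rails shows the mechanism. There $H$ has entries $\pm1/2$. It maps an integer vector to an integer vector if the coordinate sum is even, and to a half-integer vector otherwise. The outcome therefore reveals the parity of the four qubits arriving from the left, and by symmetry that of the four arriving from the right. Both halves of a Bell pair have the same logical value, so neighboring midpoints measure the same parity. Comparing their results detects errors.

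#### 2. The induced code

For position outcomes, put $x_j=H^j\mathbf q_j^{\rm L}/a$ and $y_j=H^j\mathbf q_j^{\rm R}/a$, where these are the ideal peak positions. For momentum outcomes, use $\mathbf p_j^{\rm L}$ and $-\mathbf p_j^{\rm R}$ instead. The two cases obey the same equations, so we treat only one.

With $A_j=H^j\mathbb Z^N$, we have $x_j,y_j\in A_j$ and $x_j-y_j\in DA_j$. Outcome $j$, multiplied by $H^j/a$, is

$$\omega_j=w_j+\xi_j,\qquad w_j=x_j-y_{j-1}.\tag{4}$$

The coordinates of all $\xi_j$ are independent centered Gaussians of variance $1/(8E)$. Define the lattices

$$A=\mathbb Z^N,\quad B=HA,\quad \Lambda=A+B,\quad M=A\cap B,\quad \Gamma=M+D\Lambda .$$

The noiseless outcomes $w_j$ lie in $\Lambda$. Classes modulo $\Gamma$ will be syndromes, and $\Gamma/D\Lambda$ will be the group of logical shifts.

For $S\subseteq\{1,\dots,2m\}$, let $u_S$ be the tensor product with factor $(1,1)$ at positions in $S$ and $(1,0)$ elsewhere. These vectors form a basis of $A$. Checking one factor at a time gives

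$$H_Tu_S=2^{|S\cap T|-|T|/2}\,u_{S\triangle T}.\tag{5}$$

In particular, $B$ has the basis $2^{m-|S|}u_S$. Write $t_+=\max(t,0)$ and $v_S=2^{-(|S|-m)_+}u_S$. Then

$$\Lambda=\bigoplus_S\mathbb Z\,v_S,\qquad \Gamma=\bigoplus_S2^{\min(r,\,||S|-m|)}\,\mathbb Z\,v_S.\tag{6}$$

Since $A$ and $B$ are both diagonal in this basis,

$$(A+D\Lambda)\cap(B+D\Lambda)=\Gamma.\tag{7}$$

The number of logical qubits per block is

$$\ell=\log_2|\Gamma/D\Lambda|=\sum_{k=0}^{2m}\binom{2m}{k}\big(r-|k-m|\big)_+\ \ge\ N(r-\mu_m).\tag{8}$$

Here $\mu_m=N^{-1}\sum_k\binom{2m}{k}|k-m|$, and $\mu_m\le\sqrt{m/2}$ by the Cauchy-Schwarz inequality. For qubits the induced code is the quantum Reed-Muller code $[[4^m,\binom{2m}{m},2^m]]$. The first two cases are $[[4,2,2]]$ and $[[16,6,4]]$.

#### 3. Decoding

Alice and Bob each measure all their modes in position or all in momentum. Alice's raw key is $\kappa=x_0\bmod D\Lambda$, and she announces its syndrome $x_0\bmod\Gamma$.

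Call a sequence $w'\in\Lambda^n$ *admissible* if

$$x_0+\sum_{i\le j}w_i'\in A_j+D\Lambda\quad(1\le j<n),\qquad x_0+\sum_{i\le n}w_i'\in y_n+\Gamma.\tag{9}$$

Bob can test these conditions, since they depend on $x_0$ and $y_n$ only modulo $\Gamma$. The true sequence is admissible, because $x_0+\sum_{i\le j}w_i\equiv y_j\pmod{D\Lambda}$.

Bob picks the admissible sequence $\hat w$ closest to $\omega$ in Euclidean distance and outputs

$$\hat\kappa=y_n-\sum_j\hat w_j\bmod D\Lambda .$$

The minimization is a Viterbi search whose states are the partial sums modulo $\Gamma$. It takes time linear in $n$. There are 2 states for four rails and 32 states for sixteen qubit rails.

#### 4. QKD secret key rates

**Theorem.** For every $n$ and every $E\ge E_0$, the probability that $\hat\kappa\ne\kappa$ is, in either basis, at most

$$P=\frac{nK\,e^{-dE}}{\sqrt{4\pi dE}},\qquad d=2^m.\tag{10}$$

The constants can be chosen as follows.

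| Case | $E_0$ | $K$ |
|---|---|---|
| all $m$ and $r$ | $\beta_m=400\pi(m+1)^2\,2^{\mu_m}$ | $e^{d\beta_m}$ |
| $m=1$, all $r$ | $\ln64$ | $100$ |
| $m=2$, $D=2$ | $\ln64$ | $7.5\times10^4$ |

If $P\le1/2$, the secret key rate per mode satisfies

$$R\ge\frac{\ell(1-2P)-2h_2(P)}{N},\tag{11}$$

where $h_2$ is the binary entropy.

The proof occupies Appendices A–D. The prefactor in Eq. (10) is linear in $n$ because errors are checked at every midpoint. A code applied only by Alice and Bob would have to correct the errors accumulated over the whole line.

For sixteen qubit rails and $\chi^2\le0.094$, the theorem gives

$$P\le1.7\times10^4\,n\,\chi\,e^{-\pi/(2\chi^2)},\qquad R\ge\frac{3-6P-h_2(P)}{8}.\tag{12}$$

This is the exponent $4E$ that a single rail approaches only by discarding almost every outcome. Here it is reached deterministically, and larger $m$ exceeds it.

### C. Repeaters with stationary qudits

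The twist also applies to entanglement swapping between memories. Let each segment run $N$ heralded links of the second or fourth generation, each succeeding with probability $p$ per time step $\tau_0$. After $\nu$ steps, every station performs the measurement (3) on its $2N$ memory modes.

With preamplification in each step [6], storage adds a variance of at most $\nu\tau_0/t_{\rm coh}$ per mode, where $t_{\rm coh}$ is the coherence time. The proof of Eq. (10) needs only an upper bound on each variance. It therefore applies with

$$\chi^2=2\delta^2+2\nu\tau_0/t_{\rm coh}.\tag{13}$$

Unfinished links and link errors are covered by a union bound, which adds

$$nN\left[(1-p)^\nu+\epsilon\right]\tag{14}$$

to $P$. Here $\epsilon$ is the error probability per quadrature of an accepted link. It is zero for the single-photon links of Ref. [6].

## III. Comparison of repeater generations

Table I evaluates Eqs. (1) and (12). All rates are per mode, so the use of sixteen rails is already accounted for. At the 1 GHz clock of Ref. [6], $R=0.30$ means $3\times10^8$ secret bits per second per rail.

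**Table I.** Bounds for the memoryless repeater with sixteen qubit rails. The last row covers $10^4$ km and the others 1000 km.

| $n$ | $L_0$ (km) | $p_{\rm link}$ | $s$ (dB) | $\chi^2\le$ | $P\le$ | $R\ge$ |
|---|---|---|---|---|---|---|
| $10^4$ | 0.1 | 0.99 | 11.6 | 0.0816 | 0.22 | 0.11 |
| $10^4$ | 0.1 | 0.99 | 12 | 0.0755 | 0.044 | 0.30 |
| $10^4$ | 0.1 | 0.98 | 12.8 | 0.0753 | 0.044 | 0.30 |
| $10^4$ | 0.1 | 0.95 | 17 | 0.0750 | 0.038 | 0.31 |
| $10^3$ | 1 | 0.99 | 12.2 | 0.0936 | 0.27 | 0.06 |
| $10^3$ | 1 | 0.99 | 12.8 | 0.0859 | 0.06 | 0.28 |
| 400 | 2.5 | 0.99 | 17 | 0.0892 | 0.046 | 0.30 |
| $10^4$ | 1 | 0.99 | 14 | 0.0732 | 0.023 | 0.33 |

**Squeezing.** For $n=10^4$ and less than 14 dB, all three generations of Ref. [6] stay below $10^{-5}$ Hz. The twisted chain exceeds $10^8$ Hz at 11.6 dB. The third row shows that the advantage survives if the extra beam splitters double the coupling loss.

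For $n=10^3$, the third generation needs 15 dB, and the memory-based generations need 12.8 dB with one-second memories. The twisted chain works at 12.2 dB with no memory.

**Coupling efficiency and segment length.** At 17 dB and $n=10^4$, the third-generation rate collapses below $p_{\rm link}\approx0.98$. The fourth generation then takes over, but its clock limits it to $10^6$ Hz for qubits. The twisted chain still gives $3\times10^8$ Hz at $p_{\rm link}=0.95$. With 2.5 km segments, heralding limits the memory-based qubit schemes to $8\times10^4$ Hz, while the twisted chain again gives $3\times10^8$ Hz.

**Memories.** Take $n=10^4$, $\tau_0=1\,\mu$s, $t_{\rm coh}=1$ s, $\nu=200$ and $s=11$ dB. Equation (13) gives $\chi^2\le0.0799$.

- Single-photon links with $p_{\rm link}\ge0.45$ have $p\ge0.1$. Then $P\le0.14$, including Eq. (14), and the rate exceeds 0.9 kHz per rail.
- GKP links with $p_{\rm link}=0.99$ and an HRM window of width $0.2\sqrt\pi$ have $p\ge0.19$ and $\epsilon\le3.4\times10^{-7}$. Then $P\le0.2$ and the rate exceeds 0.6 kHz per rail.

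Both memory-based generations therefore work 3 dB below their previous requirement.

**Concatenated schemes.** The last row of Table I reaches $10^4$ km at 14 dB, as Ref. [12] does. It obtains 0.33 bits per mode, whereas a parity code carries one logical qubit per block. Our sources emit 32 single-mode GKP states per station for about five secret bits, compared with 3800 states for 15 pairs in Ref. [11]. These comparisons are only indicative. The noise models differ, and Ref. [11] permits much longer segments of 9 km.

**Qudits.** A single rail keeps its symbol error probability small only if $E$ is at least of order $\ln n$, with or without the HRM. By Eq. (2), this limits $\log_2D$ to $\log_2(1/\chi^2)-\log_2\ln n+O(1)$. Twisting reduces this penalty.

**Corollary.** Let $n\ge\max\{3,\log_2(1/\chi^2)\}$ and $m=\lceil\log_2\ln n\rceil$. For a suitable $D$, the memoryless twisted chain achieves

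$$R\ge\log_2\frac1{\chi^2}-\sqrt{2m}-2\log_2(m+1)-15.\tag{15}$$

If $\eta\ge1/2$ and $\delta^2=O(1-\eta)$, then $\log_2(1/\chi^2)$ is within a constant of the repeater-assisted capacity $-\log_2(1-\eta)$ [2]. The gap to capacity is then $O(\sqrt{\log\log n})$ bits, using $O(\log^2n)$ rails. The constant in Eq. (15) is large, so this result concerns scaling only.

## IV. Conclusions

A fixed passive interferometer turns the Bell measurements of parallel GKP chains into syndrome measurements of an outer code. It multiplies the error exponent by $2^m$ and consumes no additional GKP states per transmitted mode. With sixteen rails, the repeater runs at the third-generation clock rate in regimes that previously required the fourth generation, and at squeezing levels where none of the three generations produced a useful key.

The result has limits. We have not proved a squeezing threshold independent of distance. Foliating a code along the line [25] with the architecture of Ref. [14] should give one near 10 dB, at the cost of ancillary states and many modes per logical qubit. Single-photon links remain preferable for long segments or poor coupling. Finally, we assumed equal loss on all rails and the Gaussian shift model of finite squeezing. Explicit constants for 64 rails and a treatment of unequal losses are natural next steps.

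## Appendix A: Distance of the chain

An error may be spread over many midpoints. The following lemma shows that spreading does not shorten it.

**Lemma 1.** If $z_1,\dots,z_k\in\Lambda$ and $g=\sum_jz_j\in\Gamma\setminus D\Lambda$, then $\sum_j|z_j|^2\ge d$.

*Proof.* For $|T|=m$, let $F_T=2^{m/2}H_T$. By Eq. (5),

$$F_Tv_S=2^{\,|S\cap T|-(|S|-m)_+}\,u_{S\triangle T}.$$

The exponent is nonnegative, since $|S\cap T|\ge|S|-m$. Hence $F_T\Lambda\subseteq\mathbb Z^N$. When the exponent is zero, $|S\triangle T|=2m-||S|-m|$.

Write $g=2^t\sum_S\gamma_Sv_S$ with integers $\gamma_S$, at least one of which, $\gamma_{S_0}$, is odd. Since $g\notin D\Lambda$, we have $t<r$. Since $g\in\Gamma$, Eq. (6) gives $||S|-m|\le t$ whenever $\gamma_S$ is odd.

Choose $T$ with $|S_0\cap T|=(|S_0|-m)_+$. Modulo 2, the integer vector $2^{-t}F_Tg$ is then a nonempty sum of distinct vectors $u_U$ with $|U|\ge2m-t$.

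Index the coordinates by $b\in\mathbb F_2^{2m}$, so that $u_U(b)=\prod_{i\notin U}(1-b_i)$. These polynomials are linearly independent over $\mathbb F_2$, and those in our sum have degree at most $t$. A nonzero Boolean polynomial of degree at most $t$ is nonzero at no fewer than $N2^{-t}$ points, by the Reed-Muller distance [26]. Therefore $\|F_Tg\|_1\ge N$.

An integer vector has squared length at least its 1-norm, so

$$2^m\sum_j|z_j|^2=\sum_j|F_Tz_j|^2\ge\sum_j\|F_Tz_j\|_1\ge\|F_Tg\|_1\ge4^m.\qquad\blacksquare$$

The bound is attained by the single vector $u_S$ with $|S|=m$.

## Appendix B: Probability of a decoding error

An *excursion* is a sequence $(z_i,\dots,z_k)$ in $\Lambda$ whose partial sums $\Sigma_j=z_i+\dots+z_j$ satisfy

$$\Sigma_j\in(A_j+D\Lambda)\setminus\Gamma\quad(i\le j<k),\qquad\Sigma_k\in\Gamma.$$

It is *harmful* if $\Sigma_k\notin D\Lambda$. Put $|z|^2=\sum_j|z_j|^2$ and

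$$W(\zeta)=\sum_{z\ \rm harmful}\zeta^{|z|^2},$$

where the starting point $i$ is fixed and the length is arbitrary. The sum does not depend on $i$, because $H$ exchanges $A$ and $B$ and preserves $\Lambda$ and $\Gamma$.

Let $z=\hat w-w$. By Eq. (9), its $j$th partial sum lies in $A_j+D\Lambda$ and its total lies in $\Gamma$. Cutting $z$ after each partial sum that lies in $\Gamma$ splits it into excursions with disjoint supports. Since $\kappa-\hat\kappa=\sum_jz_j\bmod D\Lambda$, a decoding error implies that some excursion $z'$ is harmful.

Extend $z'$ by zeros. The sequence $\hat w-z'$ is admissible, so optimality of $\hat w$ gives $|\xi-z|^2\le|\xi-z+z'|^2$. The supports of $z'$ and $z-z'$ are disjoint, so this reduces to

$$\xi\cdot z'\ge|z'|^2/2.$$

For a fixed $z'$, this event has probability at most $Q(\sqrt{2E}\,|z'|)$, where $Q$ is the standard Gaussian tail. This holds for every value of the true sequence $w$.

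Now use $Q(u)\le e^{-u^2/2}/(u\sqrt{2\pi})$, Lemma 1, and a union bound over the $n$ starting points:

$$\Pr(\hat\kappa\ne\kappa)\le\frac{n\,W(e^{-E})}{\sqrt{4\pi dE}}.$$

By Lemma 1 again, $W(\zeta)/\zeta^d$ is nondecreasing. Equation (10) therefore holds with any

$$K\ge e^{dE_0}\,W(e^{-E_0}).\tag{B1}$$

## Appendix C: Bounds on the excursion sum

### 1. Any number of rails

Suppose an excursion has an entry $z_j=0$. Then $\Sigma_{j-1}=\Sigma_j$, with an empty sum read as zero, lies in both $A+D\Lambda$ and $B+D\Lambda$. By Eq. (7) it lies in $\Gamma$, so the excursion consists of that single zero. Harmful excursions thus have no zero entries, and

$$W(\zeta)\le\sum_{k\ge1}\Big(\sum_{z\in\Lambda\setminus\{0\}}\zeta^{|z|^2}\Big)^k.\tag{C1}$$

We use the reverse Minkowski theorem of Regev and Stephens-Davidowitz [27]. It states that if every sublattice of a lattice $\mathcal L\subset\mathbb R^N$ has determinant at least 1, then

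$$\sum_{z\in\mathcal L}e^{-\pi t^2|z|^2}\le\frac32\qquad\text{for }t\ge10(\log_2N+2).$$

To apply it, consider the nonzero sublattices of $\Lambda$ that minimize $(\det)^{1/\rm rank}$. There is a unique largest one, the first term of the canonical filtration [28]. It is therefore invariant under every isometry of $\Lambda$.

The real Pauli matrices $X$ and $Z$ on each tensor factor preserve $A$. They also preserve $B$, because conjugation by $H$ exchanges them. They generate the algebra of all real $N\times N$ matrices, so an invariant sublattice has full rank. The minimum is thus attained by $\Lambda$ itself, and Eq. (6) shows that it equals $2^{-\mu_m/2}$.

Apply the theorem to $2^{\mu_m/2}\Lambda$ with $t=20(m+1)$. The inner sum in Eq. (C1) is then at most $1/2$ at $\zeta=e^{-\beta_m}$. Hence $W(e^{-\beta_m})\le1$, which proves the first case of the Theorem.

### 2. Four rails

Define the series, each summed over $k\in\mathbb Z$,

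$$\theta_2=\sum\zeta^{(k+1/2)^2},\quad\theta_3=\sum\zeta^{k^2},\quad\theta_4=\sum(-1)^k\zeta^{k^2},\quad\psi_\pm=\sum(\pm1)^k\zeta^{(k+1/4)^2}.$$

For $m=1$ and any $r$, we have $\Lambda=\mathbb Z^4\cup(\mathbb Z^4+\frac12\mathbf 1)$, where $\mathbf 1$ is the all-ones vector. The lattice $\Gamma=D_4$ consists of the integer vectors with even sum. Its theta series is $\frac12(\theta_3^4+\theta_4^4)$. Each of its three nontrivial cosets in $\Lambda$ has theta series $\vartheta=\frac12\theta_2^4=\frac12(\theta_3^4-\theta_4^4)$.

In an excursion of length at least two, the coset of each entry is fixed and nontrivial. Therefore

$$W\le\tfrac12(\theta_3^4+\theta_4^4)-1+\frac{\vartheta^2}{1-\vartheta}.$$

At $\zeta=1/64$ we have $\vartheta<0.12513$ and $W<0.00587+0.01790<100/64^2$. This proves the second case.

### 3. Sixteen qubit rails

Index the coordinates by $b\in\mathbb F_2^4$. By Eq. (6), $\Lambda$ is the union of the 64 cosets

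$$\mathbb Z^{16}+\tfrac c4\mathbf 1+\tfrac12f,\qquad c\in\{0,1,2,3\},$$

where $f$ is the 0/1 vector of a linear function. Also,

$$\Gamma=\{k,\ k+\tfrac12\mathbf 1:\ k\in\mathbb Z^{16},\ k\bmod2\in{\rm RM}(2,4)\}.$$

The code ${\rm RM}(2,4)$ is dual to the 32 affine functions [26].

By Eq. (7), $\Lambda/\Gamma=\mathcal A\oplus\mathcal B$, where $\mathcal A=(A+2\Lambda)/\Gamma$ and $\mathcal B=(B+2\Lambda)/\Gamma$ are both isomorphic to $\mathbb F_2^5$. The partial sums of an excursion alternate between $\mathcal A$ and $\mathcal B$. The two components of each entry are the states before and after it.

The $\mathcal B$ component of $z$ is labeled by $(c\bmod2,f)$. We sort these states into three types:

- the zero state, type 0;
- the 16 states with $c$ odd, type o, for which $4z_0$ is odd;
- the 15 remaining states, type e.

The map $H$ transfers these types to $\mathcal A$. Thus the $\mathcal A$ component has type o exactly when $\sum_bz_b=4(Hz)_0$ is odd.

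Sign changes by affine functions and coordinate permutations in ${\rm GL}(4,2)$ preserve $A$, $B$ and all types. They act transitively on each type in $\mathcal B$, and their conjugates by $H$ do the same in $\mathcal A$.

Let $\Theta_{\alpha\beta}$ be the sum of $\zeta^{|z|^2}$ over all $z\in\Lambda$ whose components have types $\alpha$ and $\beta$. It is symmetric in $\alpha,\beta$. By transitivity, the weight of a step from a fixed state of type $\alpha$ to all states of type $\beta$ is $\Theta_{\alpha\beta}$ divided by the number of states of type $\alpha$. The total weight of all nonzero excursions is therefore

$$W_{\rm all}=\Theta_{00}-1+
\begin{pmatrix}\Theta_{0\rm o}&\Theta_{0\rm e}\end{pmatrix}
\begin{pmatrix}16-\Theta_{\rm oo}&-\Theta_{\rm oe}\\-\Theta_{\rm oe}&15-\Theta_{\rm ee}\end{pmatrix}^{-1}
\begin{pmatrix}\Theta_{0\rm o}\\\Theta_{0\rm e}\end{pmatrix},\tag{C2}$$

whenever the underlying geometric series converges.

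We compute the six sums according to the $\mathcal B$ component.

*Type 0.* Here $z\in\mathbb Z^{16}\cup(\mathbb Z^{16}+\frac12\mathbf 1)$. Selecting odd coordinate sums gives $\Theta_{0\rm o}$. Averaging the characters of the 32 affine functions gives $\Theta_{00}$. The remainder is $\Theta_{0\rm e}$:

$$\Theta_{0\rm o}=\tfrac12(\theta_3^{16}-\theta_4^{16}+\theta_2^{16}),$$

$$\Theta_{00}=\tfrac1{32}(\theta_3^{16}+\theta_4^{16}+30\,\theta_3^8\theta_4^8+\theta_2^{16}),$$

$$\Theta_{0\rm e}=\tfrac{15}{32}\left[(\theta_3^8-\theta_4^8)^2+\theta_2^{16}\right].$$

*Type e.* There are 30 cosets of $\mathbb Z^{16}$, each with eight half-integer coordinates. Negating one such coordinate flips the parity of the sum. Hence

$$\Theta_{\rm oe}=15\,\theta_2^8\theta_3^8,\qquad\Theta_{\rm ee}=\Theta_{\rm oe}-\Theta_{0\rm e}.$$

*Type o.* There are 32 cosets, each an affine sign change of $\mathbb Z^{16}+\frac14\mathbf 1$. Hence

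$$\Theta_{\rm oo}=16(\psi_+^{16}-\psi_-^{16}).$$

At $\zeta=1/64$ the required values are

$$\theta_2^8\approx0.0626222,\quad\theta_3^8\approx1.2791224,\quad\theta_4^8\approx0.7757006,$$

$$64\psi_+^{16}\approx6.76889,\quad64\psi_-^{16}\approx0.11393.$$

They give

$$\Theta_{00}-1<0.00026,\quad\Theta_{0\rm o}<0.5192,\quad\Theta_{0\rm e}<0.1207,$$

$$\Theta_{\rm oo}<1.664,\quad\Theta_{\rm oe}<1.202,\quad\Theta_{\rm ee}<1.081.$$

The total weight of steps between nonzero states is below $0.2$ from any state, so the series converges. Equation (C2) yields

$$W_{\rm all}<0.00026+\frac{4.1117}{198.09}<0.02102.$$

Finally, $\Theta_{0\rm o}$ contains the term $32\zeta$ and $\Theta_{\rm oo}$ contains the term $512\zeta^{3/2}$. So $W_{\rm all}$ contains $64\zeta^2+2048\zeta^{7/2}$, which exceeds $0.01660$ at $\zeta=1/64$. These excursions have $|z|^2<4$ and are harmless by Lemma 1. Subtracting them leaves

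$$W(1/64)<0.00442<7.5\times10^4/64^4.$$

By Eq. (B1), this proves the third case.

## Appendix D: Secret key rate

For $\lambda\in M$, consider the following Pauli operators on Alice's $N$ qudits:

$$Z(\lambda)=e^{2\pi i\,\lambda\cdot\hat{\mathbf q}/(aD)},\qquad X(\lambda)=e^{2\pi i\,\lambda\cdot\hat{\mathbf p}/(aD)}.$$

The operators $Z(\lambda)$ and $X(\lambda')$ commute up to the phase $e^{\pm2\pi i\lambda\cdot\lambda'/D}$.

Because $A$ and $B$ are self-dual, the dual lattice of $M$ is $\Lambda$. The operators with $\lambda\in M\cap D\Lambda$ therefore commute with all the others, and they serve as stabilizers. The others are the conjugate logical operators of a system of dimension $|M/(M\cap D\Lambda)|=2^\ell$.

The eigenvalues of all $Z(\lambda)$ specify $\kappa=x_0\bmod D\Lambda$. Those of the stabilizers specify $x_0\bmod\Gamma$, because the dual of $M\cap D\Lambda$ is $\Gamma/D$. The same statements hold for $X(\lambda)$ and the momentum data.

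Imagine that both types of stabilizer are measured and announced. This leaves the statistics used by the decoder unchanged and can only help an eavesdropper. Given all public data, Alice's two keys $\kappa_q$ and $\kappa_p$ are then outcomes of mutually unbiased measurements in dimension $2^\ell$.

Writing $\mathsf H$ for conditional entropy given the public data, the entropic uncertainty relation [29] gives

$$\mathsf H(\kappa_q|{\rm Eve})\ge\ell-\mathsf H(\kappa_p|\hat\kappa_p).$$

With biased basis choice, the Devetak-Winter rate [30] per block is thus at least

$$\ell-\mathsf H(\kappa_p|\hat\kappa_p)-\mathsf H(\kappa_q|\hat\kappa_q).$$

Fano's inequality bounds each entropy by $h_2(P)+P\ell$. Dividing by $N$ gives Eq. (11) and completes the proof of the Theorem. $\blacksquare$

*Proof of the Corollary.* Take the largest integer $r$ for which $E\ge\beta_m+2$. Then

$$r>\log_2\frac1{\chi^2}-\log_2\frac{8(\beta_m+2)}{\pi}\ \ge\ \log_2\frac1{\chi^2}-\mu_m-2\log_2(m+1)-12.$$

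If $r<1$, the right side of Eq. (15) is negative and there is nothing to prove. Otherwise, $d\ge\ln n$ gives $P\le ne^{-2d}\le1/n$. Also $\ell/N\le r\le\log_2(1/\chi^2)\le n$. Equations (8) and (11) now give $R\ge r-\mu_m-5/2$. Substituting the bound on $r$ and using $2\mu_m\le\sqrt{2m}$ yields Eq. (15). $\blacksquare$
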